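\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Sel}{\mathrm{Sel}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Col}{Col}

\begin{document}
\title{\textsc{The Heegner Point Main Conjecture by Counting Coranks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a shorter proof of X.~Wan's theorem on Perrin-Riou's main conjecture for
Heegner points, starting from the same external results. The comparison of Selmer
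groups at each height one prime is replaced by one inequality of $\Zp$-coranks.
Its proof uses the vanishing of a sum of local invariants in place of
Poitou--Tate duality.
\end{abstract}

\section{Introduction}
Fix an elliptic curve $E/\mathbb{Q}$ of square-free conductor $N$ and a prime
$p\geq5$ of good ordinary reduction, and put $T=T_pE$. Fix also an imaginary
quadratic field $\K$ in which $2$ and $p=v\bar v$ split, with $v$ induced by an
embedding $\bar{\mathbb{Q}}\subset\mathbb{C}_p$. We assume that
$G_\K\to\mathrm{Aut}(T)$ is onto, and work under one of two hypotheses.
\begin{itemize}
\item[(1)] The root number of $E/\K$ is $-1$, and some prime factor of $N$ does
not split in $\K$.
\item[(2)] No prime factor of $N$ is inert in $\K$, at least one is ramified,
and $E$ has non-split multiplicative reduction at each ramified one.
\end{itemize}
The second is a special case of the first.

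Let $\Gamma_\K$ and $\Gamma$ be the Galois groups of the $\Zp^2$-extension of
$\K$ and of the anticyclotomic $\Zp$-extension $\bigcup_k\K_k$. Put
$\Lambda_\K=\Zp[[\Gamma_\K]]$ and $\Lambda=\Zp[[\Gamma]]\simeq\Zp[[W]]$, with
tautological characters $\Psi_\K$ and $\Psi$ of $G_\K$. Then
$\Lambda_\K=\Lambda[[t]]$, where $t$ generates the kernel of
$\Lambda_\K\to\Lambda$. Inversion on $\Gamma$ gives an involution $\iota$ of
$\Lambda$. With $*$ denoting the Pontryagin dual, set
$$\bT=T\otimes\Lambda(\Psi),\qquad \bA=\bT\otimes_\Lambda\Lambda^*,\qquad
\bA_\K=T\otimes\Lambda_\K(\Psi_\K)\otimes_{\Lambda_\K}\Lambda_\K^*,$$
so that $\bA=\bA_\K[t]$. We write $G_w\supset I_w$ for the decomposition and
inertia groups at $w$. For $w|p$ let $T^+\subset T$ be the Tate module of the
formal group and $T^-=T/T^+$. The superscripts $\pm$ have the corresponding
meaning for $\bT$, $\bA$ and $\bA_\K$.\\

\noindent\underline{Selmer Groups}:\\
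All the classes below are required to be unramified at every $w\nmid p$.
\begin{itemize}
\item $S\subset H^1(\K,\bT)$ and $\Sel\subset H^1(\K,\bA)$ consist of the classes
which vanish in $H^1(\K_w,\bT^-)$, respectively $H^1(\K_w,\bA^-)$, for both $w|p$.
We put $X=\Sel^*$.
\item $\Sel_v\subset H^1(\K,\bA)$ consists of the classes which vanish at
$\bar v$, with no condition at $v$.
\item $\Sel_\K\subset H^1(\K,\bA_\K)$ consists of the classes which are
unramified at $\bar v$, with no condition at $v$. We put $X_\K=\Sel_\K^*$.
\end{itemize}
For a compact $\Zp$-module $Y$ let $\lambda(Y)=\dim_{\Qp}Y[1/p]$, and for a
discrete one $B$ let $\cork B=\lambda(B^*)$. Both are additive in exact
sequences. We shall often use that $\Lambda[1/p]$ is a principal ideal domain
whose non-zero ideals are generated by distinguished polynomials.

\subsection{Perrin-Riou's Conjecture}
Write $N=N^+N^-$, where $N^-$ is the product of the primes $q|N$ which are inert
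in $\K$, or ramified in $\K$ with $E$ split multiplicative at $q$. By the root
number condition there is an even number of them. Let $\Phi$ be a
parameterization of $E$ by the Shimura curve of discriminant $N^-$ and level
$N^+$, sending the Hodge class to a torsion point. Under (2) this curve is
$X_0(N)$, and we take $\Phi(\infty)=0$ and $\Phi$ not divisible by $p$.

Let $P_n\in E(\K[p^n])$ be the images of a compatible sequence of CM points of
conductor $p^n$, where $\K[m]$ is the ring class field of conductor $m$. Let
$\alpha$ be the unit root of $x^2-a_px+p$, and let $c$ be the product of the
Tamagawa numbers of $E/\K$ at the non-split primes. The points
$c\,\alpha^{-n}(P_n-\alpha^{-1}P_{n-1})$ are norm compatible, and their norms to
the $\K_k$ define a class $\kappa\in H^1(\K,\bT)$. By Howard's theorem
(Theorem \ref{howard}) $\kappa$ lies in $S$ and $X\sim\Lambda\oplus M\oplus M$
with $M$ torsion, where under (1) we invert $p$. The following statement was
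conjectured in \cite{PR} and is \cite[Theorem 1.2]{W1}.

\begin{theorem}\label{main}
Under (2) we have $\Char(M)=\Char(S/\Lambda\kappa)$ in $\Lambda$. Under (1) the
two sides generate the same ideal of $\Lambda[1/p]$.
\end{theorem}

\begin{remark}
The normalization of $\Phi$ under (2) is implicit in \cite{W1}. It is necessary,
since replacing $\Phi$ by $p\Phi$ multiplies $\kappa$ by $p$. The factor $c$
makes $\kappa$ unramified and does not affect the theorem, because under (2) it
is a power of $2$. Our $X$ is the $\iota$-twist of the one in \cite{W1}, which is
immaterial as $\Char(M)=\Char(M)^\iota$.
\end{remark}

\subsection{Earlier Proofs and the Present One}
Wan combines Howard's upper bound for $M$ with a lower bound for $\Sel_v$ by a
$p$-adic $L$-function $\cL$, which comes from Eisenstein congruences \cite{W2}.
The work in \cite{W1} is to connect the two. It consists of a control theorem,
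the ranks of several auxiliary Selmer groups, three Poitou--Tate sequences, and a
limiting argument with specializations near each height one prime. Castella
\cite{Ca1} and Burungale--Castella--Kim \cite[Theorem 5.2]{BCK} recast this as an
equivalence of two main conjectures. Castella--Sano \cite[Theorem 6.3]{CS} give
an equivariant version with Selmer complexes, again based on global duality.
There are also proofs of Perrin-Riou's conjecture by level raising \cite{BCK,Sw}
and by base change \cite{BCS}. These rest on other deep main conjectures and
have different hypotheses.

We keep Wan's external inputs, which we do not claim to simplify, and replace the
connecting argument. Since one divisibility is known, it suffices to prove
$\lambda(S/\Lambda\kappa)\leq\lambda(M)$ and, under (2), that $p$ does not divide
$\kappa$. Put
$$U_w=H^1(\K_w,\bT^+)\quad(w|p),\qquad
\delta=\lambda\bigl(\mathrm{coker}(S\to U_v)\bigr).$$
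The proof is the chain
\begin{equation}\label{chain}
2\lambda(S/\Lambda\kappa)+2\delta\ \leq\ \lambda(\cL)\ \leq\ \cork\Sel_v\ \leq\
2\lambda(M)+2\delta .
\end{equation}
The main point is the last inequality (Proposition \ref{key}). Dropping the
condition at $v$ adds at most $\delta$ to the corank, by reciprocity against $S$.
Imposing vanishing at $\bar v$ removes all but $\delta$ of the cofree part of
$\Sel$, because $S$ itself supplies classes in $\Sel$ whose localizations we
know.

Since only an upper bound is wanted, we never construct a global class with
prescribed local behavior, and so Section \ref{proof} needs no global duality
theorem. Since only $\lambda$-invariants are compared, the $p$-adic Waldspurger
formula is needed only in absolute value. Nothing is needed about the cokernel
of the big logarithm, and no Selmer groups are compared at the prime $(p)$.

Several ideas are borrowed. Passing through $\Sel\cap\Sel_v$ is Wan's, and there
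are analogues over $\K$ in \cite{Sk,JSW}. Bounding localizations by reciprocity
is the basic step of Kolyvagin's method. Turning a divisibility into an equality
by means of Iwasawa invariants is classical; see \cite{GV}, and \cite{CGLS} for
Heegner points at Eisenstein primes.

\section{Known Results}
We state the results to be quoted. Where the printed version has other
hypotheses at $N$, or another normalization, we give the adjustment.

The letter $\chi$ denotes a non-trivial finite order character of $\Gamma$, and
$p^n$ its conductor. Put $\Lambda^{\ur}=\mathcal{O}[[\Gamma]]$ and
$\Lambda_\K^{\ur}=\mathcal{O}[[\Gamma_\K]]$, where $\mathcal{O}$ is the integer
ring of a large enough finite extension of $\widehat{\mathbb{Q}}_p^{\ur}$. We
normalize $|p|=p^{-1}$ and $\mu(p)=1$. By Weierstrass preparation, a non-zero
$F\in\Lambda^{\ur}[1/p]$ satisfies
\begin{equation}\label{weier}
|\chi(F)|=p^{-\mu(F)-\lambda(F)/\varphi(p^r)}\qquad
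\text{for $\chi$ of sufficiently large order $p^r$.}
\end{equation}

\subsection{Howard's Divisibility}
\begin{theorem}[Cornut--Vatsal \cite{CV}, Aflalo--Nekov\'a\v{r} \cite{AN}]
\label{cv}
For infinitely many $\chi$ the sum
$P_\chi=\sum_{\sigma\in\mathrm{Gal}(\K[p^n]/\K)}\chi(\sigma)\sigma P_n$ is
non-zero in $E(\K[p^n])\otimes\bar{\mathbb{Q}}$.
\end{theorem}
When $q|N$ ramifies in $\K$ there is a sign to check. The Frobenius at $q$ acts
on CM points through the Atkin--Lehner involution at $q$, and this must fix
$\Phi$ up to torsion. Its eigenvalue is $-a_q$ for $q|N^+$ and $a_q$ for $q|N^-$,
which is $+1$ by our choice of $N^-$.

\begin{theorem}[Howard]\label{howard}
Under (2), $S$ is torsion-free of rank one and contains $\kappa\neq0$. There is
a pseudo-isomorphism $X\sim\Lambda\oplus M\oplus M$ with $M$ torsion and
$\Char(M)=\Char(M)^\iota$, and $\Char(M)$ divides $\Char(S/\Lambda\kappa)$.
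Under (1), $\kappa\in S$ and the other assertions hold after inverting $p$.
\end{theorem}

This is \cite[Theorems 2.2.10 and 2.3.1]{Ho1} when all $q|N$ split and $p$ is
prime to the class number. The class number condition is removed in
\cite[\S4.1]{CGLS}, where it is also noted that the $\alpha$-stabilized class and
Howard's $\kappa_1^{Hg}$ generate the same module. For Shimura curves see
\cite{Ho2}.

Wan observed that Howard's proof allows non-split primes $w|N$. Here is the
verification. The norm and congruence relations behind the Kolyvagin system hold
on every Shimura curve \cite[\S4]{Ne}, its non-triviality is Theorem \ref{cv},
and the bound \cite[Theorem 1.6.1]{Ho1} is axiomatic. So $w$ enters only through
its local condition. Run the proof with all of $H^1(\K_w,\bT)$ and, dually, with
$0\subset H^1(\K_w,\bA)$. As $w$ or $w^2$ is generated by a rational prime, $w$
has local degree at most $2$ in $\K[m]$ for $m$ prime to $N$. In particular
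$\Psi(G_w)=1$.
\begin{itemize}
\item[(a)] \emph{The derived classes satisfy the condition}
\cite[Lemma 2.3.4]{Ho1}. By construction their restrictions to $\K[m]$ lift to
classes with coefficients in $\bT$. The local degree is prime to $p$, so
corestriction gives a lift over $\K_w$.
\item[(b)] \emph{The condition specializes with bounded error}
\cite[Lemma 2.2.7]{Ho1}. Let $Q\neq(p)$ be a height one prime and $R$ the
normalization of $\Lambda/Q$. For $B=\Lambda$, $\Lambda/Q$ or $R$ we have
$H^1(\K_w,\bT\otimes_\Lambda B)=H^1(\K_w,T)\otimes B$, and $H^1(\K_w,T)$ is
finite. Hence the conditions over $\Lambda/Q$ and over $R$ are the full groups,
and the map between them has kernel and cokernel bounded in terms of
$[R:\Lambda/Q]$. The assertion for $\bA$ is the dual one.
\item[(c)] \emph{Return to unramified conditions.} The index of the unramified
classes in $H^1(\K_w,T)$ is the $p$-part of the Tamagawa number at $w$. So
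$\kappa\in S$, and the Selmer groups just used differ from $S$ and $\Sel$ by
modules killed by $c$, a $p$-adic unit under (2).
\end{itemize}

\subsection{The $p$-adic Waldspurger Formula}
By Shapiro's lemma and Kummer theory, an element $u\in U_v$ is a norm compatible
sequence of points $u_k\in\hat E(\K_k\otimes_\K\K_v)$. For $k$ large put
$$\log_\chi u=\sum_{\sigma\in\mathrm{Gal}(\K_k/\K)}\chi(\sigma)\log_E(\sigma u_k)
\in\mathbb{C}_p,$$
where $\log_E$ is attached to a N\'eron differential. Thus
$\log_\chi\kappa_v=c\,\alpha^{-n}\log_EP_\chi$. The next result is the theory of
Coleman power series \cite{Co}, applied through an isomorphism
$\hat E\simeq\hat{\mathbb{G}}_m$ over $\mathcal{O}$; see also \cite[\S4]{LZ} and
\cite[\S5]{CH}.

\begin{theorem}[Coleman, Perrin-Riou]\label{coleman}
There is a $\Lambda$-linear map $\Col:U_v\to\Lambda^{\ur}$ such that
$|\chi(\Col u)|=p^{n/2}|\log_\chi u|$ for all $\chi$ of large order.
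\end{theorem}

Let $\cL\in\Lambda^{\ur}[1/p]$ be the $p$-adic $L$-function of \cite{BDP,LZZ}. It
interpolates the central values of $L(E/\K,s)$ twisted by characters of $\Gamma$
of infinity type $(m,-m)$, $m\geq1$. Its normalizations in the literature differ
by units of $\Lambda^{\ur}[1/p]$ and by $\iota$, which change $|\chi(\cL)|$ only
by a constant factor for $\chi$ of large order. Under (2) we take $\cL$ to be the
square of the integral measure of \cite{Hs,CH,Ca2}.

\begin{theorem}[Castella, Liu--Zhang--Zhang]\label{wald}
There is a constant $C$ such that
$$p^n|\log_\chi\kappa_v|^2=C\,|\chi(\cL)|$$
for all $\chi$ of large order. Under (2), $C=1$.
\end{theorem}

Under (2) this is the absolute value of the weight two case of
\cite[Theorem B]{Ca2}, which allows ramified primes exactly dividing $N$. The
discriminant of $\K$ is odd and less than $-3$ because $2$ splits, and the Manin
constant of $\Phi$ is prime to $p$ by \cite{Ma}.

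In general, let $\pi$ be the automorphic representation of $E$. For $\chi$
ramified at $p$ the formula of \cite[\S1]{LZZ} reads
$$\mathcal{P}^+(\phi,\chi)\,\mathcal{P}^-(\phi,\chi^{-1})=\chi(\cL)\,
\epsilon(\tfrac12,\pi_p\otimes\chi_{\bar v})^{-1}\prod_qJ_q(\phi,\chi).$$
Here $\phi$ is any Hecke translate of $\log_E\circ\,\Phi$, the
$\mathcal{P}^\pm$ are its twisted averages over two conjugate CM orbits, and the
$J_q$ are the normalized local toric integrals. Choose $\phi$ so that the first
orbit gives the conjugates of $P_n$, and take $p$-adic absolute values, ignoring
factors independent of $\chi$.
\begin{itemize}
\item Each $\mathcal{P}^\pm$ is $\log_EP_\chi/[\K[p^n]:\K]$ times a root of
unity, because the CM points of conductor $p^n$ form one orbit under the Galois
and Atkin--Lehner groups. The left side contributes
$p^{2n}|\log_\chi\kappa_v|^2$.
\item The Gauss sum $\mathfrak{g}(\chi)$ has absolute value $p^{-n/2}$. The
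$\epsilon$-factor is $p^{-n}\mathfrak{g}(\chi^{\pm1})^2$ times a root of unity,
and contributes $1$.
\item For $q\neq p$, $J_q$ is independent of $\chi$ up to a root of unity.
Indeed $\chi_q=1$ if $q$ is non-split, while for split $q$ the character is
unramified and $\phi_q$ is a torus translate of the new vector.
\item Up to a torus translation, $\phi_p$ is the spherical Kirillov function
multiplied by an additive character of conductor $p^n$. So $J_p$ is a constant
times $\mathfrak{g}(\chi)\mathfrak{g}(\chi^{-1})/\varphi(p^n)^2$, and contributes
$p^n$.
\end{itemize}
This gives the stated form.

\begin{theorem}[Hsieh {\cite[Theorem B]{Hs}}]\label{hsieh}
Under (2), $\mu(\cL)=0$.
\end{theorem}
His hypotheses hold: $N$ is square-free, the local root numbers at the non-split
$q|N$ are $+1$, $E[p]$ is absolutely irreducible over $\K$, and characters of
$\Gamma$ are unramified outside $p$.

\begin{corollary}\label{inv}
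The elements $\Col(\kappa_v)$ and $\cL$ are non-zero, and
$\lambda(\cL)=2\lambda(\Col\kappa_v)$. Under (2), $\mu(\Col\kappa_v)=0$.
\end{corollary}
\begin{proof}
If $P_\chi\neq0$, the sum of the $P_{\chi'}$ over the conjugates $\chi'$ of
$\chi$ is a point of infinite order. Its logarithm is non-zero, so
$\log_{\chi'}\kappa_v\neq0$ for some $\chi'$. By Theorems \ref{cv}, \ref{coleman}
and \ref{wald}, the identity $|\chi(\Col\kappa_v)|^2=C|\chi(\cL)|$ therefore holds
with both sides non-zero for infinitely many $\chi$. Now apply (\ref{weier}) and
Theorem \ref{hsieh}.
\end{proof}

\subsection{The Eisenstein Congruence Divisibility}
\begin{theorem}[Wan {\cite[Theorem 1.2]{W2}}]\label{eis}
Let $\cL_\K\in\mathrm{Frac}(\Lambda_\K^{\ur})$ be the two-variable
Rankin--Selberg $p$-adic $L$-function of $E$ and the CM forms of higher weight
attached to characters of $\Gamma_\K$. Under (1),
$$\Char(X_\K)\subset\cL_\K\cdot\Lambda_\K^{\ur}[1/p],$$
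where the characteristic ideal of a non-torsion module is $0$.
\end{theorem}
The possible denominator of $\cL_\K$ is a product of Euler factors away from $p$.
None of them vanishes at the trivial character, so $\cL_\K$ can be reduced modulo
$t$. By the usual comparison of interpolation formulas (see \cite[\S5]{JSW} and
\cite{Ca1}), the reduction is $\cL$ up to the normalizations mentioned above. We
use only that it is non-zero with the same $\lambda$-invariant.

\section{Proof of the Main Result}\label{proof}
\subsection{Local Cohomology at $p$}
The Weil pairing, together with the pairing $(b,a)\mapsto a(b^\iota)$ on
$\Lambda\times\Lambda^*$, gives a perfect $G_\K$-equivariant pairing
$\bT\times\bA\to\mu_{p^\infty}$. For $w|p$ it makes $\bT^+$ dual to $\bA^-$. Tate
local duality therefore identifies the group $H^1(\K_w,\bA^-)$ with $U_w^*$.

\begin{lemma}\label{local}
Let $w|p$.
\begin{itemize}
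\item[(i)] There is $j\in\Lambda_\K$, congruent modulo $t$ to a non-zero
$e\in\Zp$, which kills $H^0(\K_w,\bA_\K)$ and the unramified classes in
$H^1(\K_w,\bA_\K)$. In particular $e$ kills $H^0(\K_w,\bA)$.
\item[(ii)] $U_w[1/p]$ is free of rank one over $\Lambda[1/p]$, and is a direct
summand of $H^1(\K_w,\bT)[1/p]$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\tau\in I_w$ acting non-trivially on $\mu_p$. Then $\tau-1$ acts on
$\bT^+$ and $\bA_\K^+$ as a unit. Since $\Psi(I_w)$ is open in $\Gamma$, some
power $\mathrm{Frob}_w^m$ with $m>0$ has a lift $\sigma\in G_w$ with
$\Psi(\sigma)=1$. Then $\sigma-1$ acts on $\bA_\K^-$ as
$j=\alpha^m\Psi_\K(\sigma)-1$, and on $\bT^-$ and $\bA^-$ as $e=\alpha^m-1$. We
have $e\neq0$ because $\alpha$ has complex absolute value $\sqrt p$.

(i) By the choice of $\tau$, the module $\bA_\K^{I_w}$ embeds in $\bA_\K^-$, so
$\sigma-1$ acts on it as $j$. The two groups in question are its invariants and
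coinvariants under $G_w/I_w$, and $\sigma-1$ kills both.

(ii) Let $h$ be a distinguished polynomial. The modules $\bT^\pm$ and
$\bT^\pm/h$ have no $p$-torsion, so the actions of $\tau$ and $\sigma$ show that
they have no $G_w$-invariants. Hence $H^1(\K_w,\bT^\pm)$ has no $h$-torsion, and
the finitely generated $\Lambda[1/p]$-modules $H^1(\K_w,\bT^\pm)[1/p]$ are free.
The exact sequence $0\to U_w\to H^1(\K_w,\bT)\to H^1(\K_w,\bT^-)$ now shows that
$U_w[1/p]$ is a direct summand. Its rank is one by the local Euler characteristic
formula, since $\K_w=\Qp$ and $e$ kills $H^2(\K_w,\bT^+)=H^0(\K_w,\bA^-)^*$.
\end{proof}

\subsection{Descent to the Anticyclotomic Line}
\begin{proposition}\label{lower}
We have $\lambda(\cL)\leq\cork\Sel_v$.
\end{proposition}
\begin{proof}
Take $j$ and $e$ as in Lemma \ref{local} for $w=\bar v$, and let
$s\in\Sel_\K[t]$. The sequence $0\to\bA\to\bA_\K\xrightarrow{t}\bA_\K\to0$ lifts
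$s$ to a class $s'\in H^1(\K,\bA)$. For $w\nmid p$ the group $I_w$ acts only on
the factor $T$, so $\bA$ is a direct summand of $\bA_\K$ as an $I_w$-module, and
$s'$ is unramified at $w$. At $\bar v$ we have $js_{\bar v}=0$. Hence
$es'_{\bar v}$ comes from $H^0(\K_{\bar v},\bA_\K)$, and $e^2s'_{\bar v}=0$. Thus
$e^2$ kills the cokernel of $\Sel_v\to\Sel_\K[t]$, which gives
$\lambda(X_\K/t)\leq\cork\Sel_v$.

We may assume that $\lambda(X_\K/t)$ is finite. The Fitting ideal of $X_\K/t$
then contains an element $F\neq0$ with $\lambda(F)=\lambda(X_\K/t)$. Fitting
ideals commute with base change, so $F$ lifts to the Fitting ideal of $X_\K$,
which lies in $\Char(X_\K)$. By Theorem \ref{eis}, the reduction of $\cL_\K$
divides $F$ in $\Lambda^{\ur}[1/p]$. Hence $\lambda(\cL)\leq\lambda(F)$.
\end{proof}

\subsection{Counting Coranks}
The next statement involves neither Heegner points nor $L$-functions.

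\begin{proposition}\label{key}
If $X$ has rank one and $\delta$ is finite, then
$\cork\Sel_v\leq\lambda(X_{\mathrm{tors}})+2\delta$.
\end{proposition}
\begin{proof}
Put $\Sel_0=\Sel\cap\Sel_v$. It is the kernel of $\Sel_v\to H^1(\K_v,\bA^-)$, and
also the kernel of $\Sel\to H^1(\K_{\bar v},\bA)$.

\medskip\noindent
\emph{Step 1: $\cork(\Sel_v/\Sel_0)\leq\delta$.}
Let $x\in S$ and $s\in\Sel_v$. The local invariants of
$x\cup s\in H^2(\K,\mu_{p^\infty})$ have sum zero. They vanish at $w\nmid p$,
where both classes are unramified, and at $\bar v$, where $s$ is zero. So the
invariant at $v$ vanishes too. This says that the image of $s$ in
$H^1(\K_v,\bA^-)=U_v^*$ kills $x_v$. Therefore $\Sel_v/\Sel_0$ embeds in the dual
of $\mathrm{coker}(S\to U_v)$.

\medskip\noindent
\emph{Step 2: $\cork\Sel_0\leq\lambda(X_{\mathrm{tors}})+\delta$.}
Let $h$ be any distinguished polynomial, of degree $d>0$. The $\Zp$-dual of
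$\Lambda/h$ is free over $\Lambda/h$, generated by the coefficient of $W^{d-1}$.
So we may identify $\bA[h]$ with $(\bT/h)\otimes\Qp/\Zp$. The maps $\bT\to\bA[h]$,
$x\mapsto x\otimes p^{-m}$, are Galois equivariant and send $\bT^+$ into $\bA^+$.
They therefore preserve the local conditions, and together they define a map
$$\theta:S[1/p]\longrightarrow\Sel[h].$$
The localization of $\theta(x)$ at $\bar v$ is the image of $x_{\bar v}$ under
$$\theta_{\bar v}:\ H^1(\K_{\bar v},\bT)[1/p]\big/h\ \hookrightarrow\
H^1(\K_{\bar v},\bT/h)[1/p]\ \to\ H^1(\K_{\bar v},\bA[h])\ \to\
H^1(\K_{\bar v},\bA).$$
The kernel of the middle arrow is the lattice coming from
$H^1(\K_{\bar v},\bT/h)$. The kernel of the last arrow is a quotient of
$H^0(\K_{\bar v},\bA)$, so it is killed by $e$. Hence $\ker\theta_{\bar v}$ is a
$\Zp$-lattice, and $\theta_{\bar v}$ maps a subspace of dimension $r$ onto a
group of corank $r$.

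Complex conjugation, acting on $\bT$ through $T$ and through $\iota$, preserves
$S$ and exchanges $U_v$ with $U_{\bar v}$. So the image of $S[1/p]$ in
$U_{\bar v}[1/p]$ has codimension $\delta$ over $\Qp$. By Lemma \ref{local}(ii),
$U_{\bar v}[1/p]/h$ is a $d$-dimensional subspace of the source of
$\theta_{\bar v}$, and the image of $S[1/p]$ in it has dimension at least
$d-\delta$. It follows that the image of $\Sel[h]$ in $H^1(\K_{\bar v},\bA)$ has
corank at least $d-\delta$.

On the other hand $\cork\Sel[h]=\lambda(X/h)\leq d+\lambda(X_{\mathrm{tors}})$,
since $X$ has rank one. Subtracting, and writing $Y=\Sel_0^*$, we get
$$\lambda(Y/h)=\cork\Sel_0[h]\leq\lambda(X_{\mathrm{tors}})+\delta .$$
The module $Y$ is finitely generated, being a quotient of $X$. If $h$ is a
multiple of the characteristic polynomial of $Y_{\mathrm{tors}}[1/p]$, the left
side equals $d\cdot\mathrm{rank}(Y)+\lambda(Y_{\mathrm{tors}})$. Taking $d$ large
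shows that $Y$ is torsion and that
$\lambda(Y)\leq\lambda(X_{\mathrm{tors}})+\delta$.

\medskip
Adding the two steps proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a basis of $U_v[1/p]$ and write $\kappa_v=Fu$ with
$F\in\Lambda[1/p]$. Then $\Col(\kappa_v)=F\Col(u)$, so Corollary \ref{inv} gives
$F\neq0$ and $2\lambda(F)\leq\lambda(\cL)$. The module $S[1/p]$ is torsion-free
of rank one, so its non-zero map to $U_v[1/p]$ is injective. The inclusions
$\Lambda[1/p]\kappa\subset S[1/p]\subset U_v[1/p]$ show that $\delta$ is finite
and that
$$\lambda(F)=\lambda(S/\Lambda\kappa)+\delta .$$
This proves the first inequality of (\ref{chain}). The other two are Propositions
\ref{lower} and \ref{key}, as $\lambda(X_{\mathrm{tors}})=2\lambda(M)$. Hence
$\lambda(S/\Lambda\kappa)\leq\lambda(M)$. By Theorem \ref{howard}, $\Char(M)$
divides $\Char(S/\Lambda\kappa)$ in $\Lambda[1/p]$, so the two ideals are equal
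there. This is the assertion under (1).

Now assume (2). It remains to compare the powers of $p$. If $p$ divided
$\Char(S/\Lambda\kappa)$, then localizing at $(p)$ would give $G\kappa=px$ with
$x\in S$ and $G\in\Lambda\setminus p\Lambda$. Then
$G\Col(\kappa_v)\in p\Lambda^{\ur}$, contradicting $\mu(\Col\kappa_v)=0$. So $p$
divides neither $\Char(S/\Lambda\kappa)$ nor its divisor $\Char(M)$, and the
equality holds in $\Lambda$.
\end{proof}

\end{document}
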